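\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\begin{document}
\title{Can finite quotients tell when a group fibres?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bieri--Neumann--Strebel invariant of a finitely presented
linear group is not determined by its profinite completion. This answers a
question of Hughes, Llosa Isenrich, Py, Stover and Vidussi. In particular,
there are two subgroups of $GL_7(\Q)$ with finite classifying spaces and the
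same finite quotients, such that the first fibres algebraically while no
finite index subgroup of the second does.
\end{abstract}

\maketitle

A finitely generated group $G$ is said to fibre algebraically if it maps onto
$\Z$ with finitely generated kernel. The maps of this kind are recorded by the
Bieri--Neumann--Strebel (BNS) invariant $\Sigma(G)$, an open subset of the
sphere of rays in $H^1(G,\R)$ \cite{bns}. For several classes of groups, this
information can be read off from the profinite completion $\widehat G$.
Jaikin-Zapirain \cite{jaikin} proved that $\widehat G$ detects fibring among
compact $3$-manifold groups, and Hughes and Kielak \cite{hk} did the same for
finitely presented LERF groups. Hughes, Llosa Isenrich, Py, Stover and Vidussi
\cite[thm D]{hlpsv} showed that if two K\"ahler groups have isomorphic
profinite completions, then some linear isomorphism between their first
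cohomology groups matches the BNS invariants. They asked whether this holds
without the K\"ahler hypothesis \cite[question 1.8]{hlpsv}. Suciu
\cite[thm B]{suciu} recently proved the corresponding statement for
quasi-projective groups, with $\Sigma$ replaced by the upper bounds for it
that come from cohomology jump loci of finite covers.

We show that the answer is no, even for finitely presented linear groups.
Theorem~\ref{thm:main}, our main result, starts from any finite set of rational
points on a sphere, no two of them antipodal. It realizes every subset of this
set as the complement of the BNS invariant of such a group, with all of the
groups having the same profinite completion. It follows that neither algebraic
fibring nor virtual algebraic fibring is a profinite property, even among
linear groups of type $F$ (corollary~\ref{cor:fibre}).

The smallest case shows the mechanism. Fix a prime $p$, let $V=\Z[1/p]^3$, and
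let a generator of $\Z$ act on $V$ by multiplication by $p$. Put
\begin{equation}\label{eq:pm}
\begin{split}
G^+&=\bigl(V\rtimes (SL_3(\Z[1/p])\times \Z)\bigr)\times SL_3(\Z),\\
G^-&=\bigl(V\rtimes (SL_3(\Z)\times \Z)\bigr)\times SL_3(\Z[1/p]).
\end{split}
\end{equation}
The module $V$ is finitely generated over $SL_3(\Z[1/p])$ but not over
$SL_3(\Z)$, so $G^+$ fibres and $G^-$ does not. On the other hand, by the
congruence subgroup property, the completions of these two special linear
groups differ only by a factor $SL_3(\Z_p)$. This factor acts trivially on
every finite quotient of $V$, because these have order prime to $p$. So it can
be moved from one side of the product to the other.

The device of redistributing primes among the factors of a product of
$S$-arithmetic groups is due to Lubotzky \cite{lubotzky}, who used it in
positive characteristic to show that finiteness properties are not profinite.
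Here it is applied to groups acting on a module. In the last section, we drop
finite presentability and use a different method. This gives pairs in which one
invariant is the whole sphere and the other is empty. We have not been able to
obtain this last behaviour with both groups finitely presented.

\section{Some affine groups with the same finite quotients}

Let $A=\Z^r$, with $r\ge 1$. We fix nonzero homomorphisms
$\chi_1,\ldots,\chi_k:A\to\Z$ such that
\begin{equation}\label{eq:tame}
\text{no $\chi_i$ is a negative multiple of any $\chi_j$.}
\end{equation}
Choose distinct primes $p_1,\ldots,p_k$, and set
$$V_j=\Z[1/p_j]^3,\qquad L_j=SL_3(\Z[1/p_j])\times SL_3(\Z),$$
$$V=\bigoplus_j V_j,\qquad L=\prod_j L_j.$$
An element $a\in A$ acts on $V_j$ as multiplication by $p_j^{\chi_j(a)}$.
Given a subset $J\subseteq\{1,\ldots,k\}$, we let $L$ act on $V_j$ through the
standard action of
\begin{itemize}
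\item the first factor $SL_3(\Z[1/p_j])$ of $L_j$, if $j\notin J$,
\item the second factor $SL_3(\Z)$ of $L_j$, if $j\in J$.
\end{itemize}
The actions of $A$ and $L$ commute, so we can form
$$N_J=V\rtimes L,\qquad G_J=V\rtimes(L\times A)=N_J\rtimes A.$$
When $A=\Z$, $k=1$ and $\chi_1$ is the identity, $G_\emptyset$ and $G_{\{1\}}$
are the groups $G^+$ and $G^-$ of \eqref{eq:pm}.

We need three classical facts. Let $\Lambda$ be $SL_3(\Z)$ or $SL_3(\Z[1/p])$,
and write $R_p=\prod_{\ell\ne p}\Z_\ell$.
\begin{enumerate}
\item[(a)] Every finite index subgroup of $\Lambda$ contains a principal
congruence subgroup \cite{bms}. Since the reduction maps are surjective, this
gives
$$\widehat{SL_3(\Z[1/p])}=SL_3(R_p),\qquad
\widehat{SL_3(\Z)}=SL_3(R_p)\times SL_3(\Z_p).$$
\item[(b)] The group $\Lambda$ is finitely presented, and its torsion free
subgroups of finite index are of type $F$, i.e.\ they have finite classifying
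spaces \cite{borelserre}.
\item[(c)] Every finite index subgroup of $\Lambda$ has finite abelianization.
Indeed, it is a lattice in $SL_3(\R)$ or $SL_3(\R)\times SL_3(\Q_p)$, so it has
property (T) \cite{kazhdan}.
\end{enumerate}

\begin{thm}\label{thm:groups}
Let $J\subseteq\{1,\ldots,k\}$.
\begin{enumerate}
\item[(A)] The group $G_J$ is finitely presented and linear over $\Q$. In
particular, it is residually finite.
\item[(B)] There is an isomorphism $\widehat G_J\cong \widehat G_\emptyset$
which commutes with the projections to $\widehat A$.
\item[(C)] The group $N_J$ is perfect, and each of its finite index subgroups
has finite abelianization.
\end{enumerate}
\end{thm}

\begin{proof}
We start with A. The subgroup $M=V\rtimes A$ is normal in $G_J$, and the
quotient $L$ is finitely presented by (b). So it is enough to show that $M$ is
finitely presented. This is a case of the Bieri--Strebel criterion for
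metabelian groups \cite{bs}, but it is easily checked directly.

Write $A=\langle a\rangle\times\ker\chi_j$ with $d=\chi_j(a)>0$. Then
$$M_j:=V_j\rtimes A=(V_j\rtimes\langle a\rangle)\times\ker\chi_j.$$
The first factor is the ascending HNN extension of $\Z^3$ along multiplication
by $p_j^d$. Hence $M_j$ is finitely presented. Let $\tilde M$ be the amalgamated
product of the $M_j$ along $A$, modulo the finitely many relations saying that
the standard basis of $V_i$ commutes with that of $V_j$ for $i\ne j$. This group
is finitely presented, and it maps onto $M$. By \eqref{eq:tame}, the open cone
$\{\chi_i<0,\ \chi_j<0\}$ in $A\otimes\R$ is nonempty, so it contains some
$b\in A$. Conjugating the relations by $b^m$, we see that
$$p_i^{m\chi_i(b)}\Z^3\subset V_i\quad\text{and}\quad
p_j^{m\chi_j(b)}\Z^3\subset V_j$$
commute in $\tilde M$. As $m\to\infty$, these subgroups increase to $V_i$ and
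$V_j$. Therefore the maps $M_j\to\tilde M$ combine to give a homomorphism
$M\to\tilde M$, which is inverse to $\tilde M\to M$.

For each $j$, the group $G_J$ acts on $V_j\otimes\Q$ by affine transformations,
which gives a map to $GL_4(\Q)$. It also projects to the factor of $L_j$ that
acts trivially on $V_j$, and it projects to $A$. The product of these maps is an
embedding
\begin{equation}\label{eq:linear}
G_J\hookrightarrow \bigl(GL_4(\Q)\times SL_3(\Q)\bigr)^k\times A.
\end{equation}
So $G_J$ is linear over $\Q$, and it is residually finite by Mal'cev's theorem.
This proves A.

For B, note that $V/mV$ is finite for every $m\ge 1$. Consider the subgroups
$mV\rtimes B$ of $G_J$, where $B$ is a normal subgroup of finite index in
$L\times A$ that acts trivially on $V/mV$. They are normal of finite index, and
every finite index subgroup of $G_J$ contains one of them. Taking the limit,
and using (a), we obtain
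$$\widehat G_J=\widehat V\rtimes(\widehat L\times\widehat A),$$
where
$$\widehat V=\bigoplus_j R_{p_j}^3,\qquad
\widehat L=\prod_j\bigl(SL_3(R_{p_j})\times SL_3(R_{p_j})\times
SL_3(\Z_{p_j})\bigr).$$
The action is the continuous extension of the original one. Thus $\widehat A$
acts on $R_{p_j}^3$ through a character $\widehat A\to R_{p_j}^\times$ which
does not depend on $J$. The group $\widehat L$ acts on $R_{p_j}^3$ through the
first copy of $SL_3(R_{p_j})$ if $j\notin J$, and through the second copy if
$j\in J$. Let $\tau$ be the automorphism of $\widehat L$ which exchanges these
two copies for every $j\in J$, and fixes the other coordinates. Then
\begin{equation}\label{eq:swap}
(v,g,a)\mapsto (v,\tau(g),a)
\end{equation}
is the required isomorphism.

We turn to C. The rings $\Z$ and $\Z[1/p_j]$ are Euclidean, so $L$ is generated
by the elementary matrices $e_{st}(x)$ in its factors. Each of these is a
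commutator, so $L$ is perfect. If $e_1,e_2,e_3$ is the standard basis of $V_j$,
then
\begin{equation}\label{eq:elem}
(e_{st}(m)-1)(xe_t)=mxe_s\qquad (m\in\Z,\ x\in\Z[1/p_j]).
\end{equation}
The matrix $e_{st}(m)$ lies in both factors of $L_j$. Taking $m=1$ gives
$[L,V]=V$, so $N_J$ is perfect.

Now let $N_0\subseteq N_J$ have finite index. It contains a finite index
subgroup of the form $N_1=mV\rtimes L_0$, where $L_0$ is a product of finite
index subgroups of the $2k$ factors of $L$. After replacing $m$ by a multiple,
we can assume that each of these subgroups contains all the $e_{st}(m)$. By
\eqref{eq:elem}, the commutator subgroup of $N_1$ contains $m^2V$. Together
with (c), this shows that $H_1(N_1,\Z)$ is finite. Its image in $H_1(N_0,\Z)$
has finite index, so the latter group is finite as well.
\end{proof}

\section{The BNS invariant is not profinite}

Let us recall the definition from \cite{bns}. For a finitely generated group
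$G$, let
$$S(G)=\bigl(\Hom(G,\R)-\{0\}\bigr)/\R_{>0}.$$
Given $\chi\ne0$, write $G_\chi=\{g\mid\chi(g)\ge0\}$. The ray $[\chi]$ lies in
$\Sigma(G)$ if there are a finite set $X\subset[G,G]$ and a finitely generated
submonoid $P\subseteq G_\chi$ such that $[G,G]$ is generated by the elements
$gxg^{-1}$, with $g\in P$ and $x\in X$. Conjugating on the other side would
replace $\Sigma(G)$ by its antipodal image, which makes no difference to the
question. The kernel of a nonzero homomorphism $\chi:G\to\Z$ is finitely
generated if and only if $[\chi]$ and $[-\chi]$ both lie in $\Sigma(G)$
\cite[thm B1]{bns}.

\begin{lemma}\label{lemma:sigma}
Suppose that $G=N\rtimes A$ is finitely generated, where $N$ is perfect and
$A=\Z^r$. Then $S(G)=S(A)$. A ray $[\chi]$ lies in $\Sigma(G)$ if and only if
there are a finite set $X\subset N$ and a finitely generated submonoid
$P\subseteq A_\chi$ such that the $P$-conjugates of $X$ generate $N$.
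\end{lemma}

\begin{proof}
We have $[G,G]=N$. This gives the first statement, and shows that the condition
is sufficient. Conversely, suppose that $X$ and the monoid generated by
$n_1a_1,\ldots,n_sa_s\in G_\chi$ are as in the definition, where $n_i\in N$ and
$a_i\in A$. Add the $n_i$ to $X$, and let $P\subseteq A_\chi$ be generated by
the $a_i$. The subgroup generated by the $P$-conjugates of $X$ is carried into
itself under conjugation by each $a_i$ and each $n_i$, and hence by each
$n_ia_i$. So it is all of $N$.
\end{proof}

By theorem~\ref{thm:groups} (C), the lemma applies to $G_J$. In particular,
$S(G_J)=S(A)$ is a sphere of dimension $r-1$.

\begin{thm}\label{thm:main}
Let $\chi_1,\ldots,\chi_k:\Z^r\to\Z$ be nonzero homomorphisms satisfying
\eqref{eq:tame}. The groups $G_J$, for $J\subseteq\{1,\ldots,k\}$, are finitely
presented, linear over $\Q$, and have isomorphic profinite completions. Their
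BNS invariants are
$$\Sigma(G_J)=S^{r-1}-\{[\chi_j]\mid j\in J\}.$$
\end{thm}

\begin{proof}
In view of theorem~\ref{thm:groups}, only the formula needs proof.

Suppose first that $[\chi]\ne[\chi_j]$ for every $j\in J$. For each such $j$,
the open cone $\{\chi>0>\chi_j\}$ in $A\otimes\R$ is nonempty, so it contains
some $a_j\in A$. Let $P$ be the monoid generated by the $a_j$. Let $X$ consist
of a finite generating set of $L$ and the standard bases of $V_1,\ldots,V_k$.
The subgroup $N'$ generated by the $P$-conjugates of $X$ contains $L$. If
$j\notin J$, then $N'$ contains the $SL_3(\Z[1/p_j])$-orbit of the standard
basis of $V_j$. Using diagonal matrices, we see that this includes
$p_j^{-m}e_s$ for all $m$ and $s$. So $V_j\subset N'$. If $j\in J$, then $N'$
contains
$$\bigcup_{m\ge0}a_j^m\,\Z^3a_j^{-m}
=\bigcup_{m\ge0}p_j^{m\chi_j(a_j)}\Z^3=V_j.$$
Therefore $N'=N_J$, and $[\chi]\in\Sigma(G_J)$ by lemma~\ref{lemma:sigma}.

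Now suppose that $\chi=\chi_j$ with $j\in J$. Since $L$ acts on $V_j$ through
$SL_3(\Z)$, we have proper subgroups
$$N(m)=\Bigl(p_j^{-m}\Z^3\oplus\bigoplus_{i\ne j}V_i\Bigr)\rtimes L$$
of $N_J$. They increase with $m$, and their union is $N_J$. An element of
$A_\chi$ acts on $V_j$ by a nonnegative power of $p_j$, so it conjugates $N(m)$
into itself. Any finite set $X\subset N_J$ lies in some $N(m)$, and then so do
all of its $A_\chi$-conjugates. By lemma~\ref{lemma:sigma},
$[\chi]\notin\Sigma(G_J)$.
\end{proof}

The negative answer to \cite[question 1.8]{hlpsv} follows at once.

\begin{cor}\label{cor:many}
For every $k\ge1$, there are finitely presented residually finite groups
$G_0,\ldots,G_k$ with isomorphic profinite completions, such that for $i\ne j$
no linear isomorphism $H^1(G_i,\R)\to H^1(G_j,\R)$ carries $\Sigma(G_i)$ onto
$\Sigma(G_j)$.
\end{cor}

\begin{proof}
Take $r=2$, $\chi_j(x,y)=x+jy$, and $G_i=G_{\{1,\ldots,i\}}$. The complement of
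$\Sigma(G_i)$ in the circle has exactly $i$ points.
\end{proof}

\begin{cor}\label{cor:fibre}
There are subgroups $\Gamma^+$ and $\Gamma^-$ of $GL_7(\Q)$, both of type $F$
and with first Betti number $1$, such that
\begin{enumerate}
\item $\widehat\Gamma^+\cong\widehat\Gamma^-$,
\item $\Gamma^+$ fibres algebraically,
\item no finite index subgroup of $\Gamma^-$ fibres algebraically.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the groups $G^\pm=N^\pm\rtimes\Z$ of \eqref{eq:pm}. In this case, the
factor $A$ can be omitted from \eqref{eq:linear}, because it is recovered from
the determinant on $GL_4(\Q)$. So $G^\pm\subset GL_7(\Q)$. Choose an odd prime
$\ell\ne p$, and let $\Gamma^\pm$ be the kernel of
$$G^\pm\to L\to SL_3(\F_\ell)\times SL_3(\F_\ell).$$
Under \eqref{eq:swap}, these two maps correspond, up to exchanging the factors
of the target. So \eqref{eq:swap} matches the closures of $\Gamma^+$ and
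$\Gamma^-$. The closure of a finite index subgroup is its profinite completion,
so (1) holds.

We have $\Gamma^\pm=(V\rtimes\Z)\rtimes L(\ell)$, where $L(\ell)$ is a product
of two principal congruence subgroups of level $\ell$. These are torsion free
by Minkowski's lemma, and hence of type $F$ by (b). The mapping torus of
multiplication by $p$ on the $3$-torus is a classifying space for $V\rtimes\Z$.
Since type $F$ is closed under extensions, $\Gamma^\pm$ is of type $F$.

Let $G_0$ be any finite index subgroup of $G^\pm$. By theorem~\ref{thm:groups}
(C), a homomorphism $G_0\to\Z$ kills $G_0\cap N^\pm$, and the quotient of $G_0$
by this subgroup is infinite cyclic. So $b_1(G_0)=1$, and the kernel of any
surjection $G_0\to\Z$ is the finite index subgroup $G_0\cap N^\pm$ of $N^\pm$.
The proof of theorem~\ref{thm:main} shows that $N^+$ is finitely generated, and
that $N^-$ is an increasing union of proper subgroups. This proves (2) and (3).
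\end{proof}

\begin{rmk}
The bounds studied in \cite{suciu} come from the characters $\rho:G_0\to\C^*$
of finite index subgroups for which $H^1(G_0,\C_\rho)\ne0$. For
$G_0\subseteq G_J$, only the trivial character has this property, so the points
$[\chi_j]$ cannot be detected in this way. To see this, put
$N_0=G_0\cap N_J$. By theorem~\ref{thm:groups} (C), the kernel of $\rho|_{N_0}$
has finite index in $N_0$ and finite abelianization. Hence
$H^1(N_0,\C_\rho)=0$, and inflation gives
$H^1(G_0,\C_\rho)\cong H^1(G_0/N_0,\C_\rho^{N_0})$. Since $G_0/N_0$ is abelian,
this vanishes for $\rho\ne1$.
\end{rmk}

\section{Finitely generated groups}

In theorem~\ref{thm:main}, at least one of $[\chi]$ and $[-\chi]$ always lies in
$\Sigma(G_J)$. If one of the groups is only required to be finitely generated,
then the invariants can be as far apart as possible. Moreover, the isomorphism
of completions can be induced by an inclusion.

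\begin{prop}\label{prop:fg}
For every $r\ge1$, there are a finitely presented residually finite group $G$
with $H_1(G,\Z)=\Z^r$, and a finitely generated subgroup $K\subset G$, such that
$\widehat K\to\widehat G$ is an isomorphism and
$$\Sigma(G)=S^{r-1},\qquad \Sigma(K)=\emptyset.$$
\end{prop}

We follow the method of Bridson and Grunewald \cite{bg}, which applies the Rips
construction to a group with no finite quotients. Variants of it have been used
to show that other properties are not profinite, most recently in
\cite{bj,ff}. It rests on the following criterion, which goes back to Platonov
and Tavgen' \cite{pt} (see \cite[\S5]{bg}).

\begin{lemma}\label{lemma:pt}
Let $1\to N\to\Gamma\to Q\to1$ be an exact sequence of finitely generated
groups. If $Q$ is finitely presented, $\widehat Q=1$ and $H_2(Q,\Z)=0$, then
$\widehat N\to\widehat\Gamma$ is an isomorphism.
\end{lemma}

\begin{proof}[Proof of proposition \ref{prop:fg}]
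Let $H$ be Higman's four generator group. It is finitely presented and has no
nontrivial finite quotients, its generators have infinite order \cite{higman},
and it is acyclic \cite{dv}. Therefore $Q=H*H^r$ satisfies the hypotheses of
lemma~\ref{lemma:pt}, and it contains the free product $T=H*\Z^r$.

The construction of Rips \cite{rips} gives a finitely presented $C'(1/6)$ group
$\Gamma$, with a normal subgroup $N$ generated by two elements $a,b$, such that
$\Gamma/N=Q$. We include two additional relators
$$a\prod_{s\in I}[a,b^s],\qquad b\prod_{s\in I'}[a,b^s].$$
Here $I$ and $I'$ are long disjoint intervals of large integers, beyond all the
exponents in the other relators. This preserves the condition $C'(1/6)$, since
a piece of a new relator meets a bounded number of $b$-syllables, and it does
not change the quotient $Q$. The new relators kill $a$ and $b$ in homology, so
$H_1(\Gamma,\Z)=H_1(Q,\Z)=0$. Finitely presented $C'(1/6)$ groups are residually
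finite by the theorems of Wise \cite{wise} and Agol \cite{agol}. Thus
$G=\Gamma\times\Z^r$ is finitely presented and residually finite. Its
commutator subgroup $\Gamma$ is finitely generated, so $\Sigma(G)=S^{r-1}$.

Let $K\subset\Gamma$ be the preimage of $T$. It is finitely generated, because
$N$ and $T$ are. We embed $K$ in $G$ using the inclusion in $\Gamma$ and the
composite $K\to T\to\Z^r$. There is an exact sequence
$$\widehat N\to\widehat K\to\widehat T\to1,\qquad \widehat T=\widehat\Z^r,$$
and the composite $\widehat N\to\widehat K\to\widehat\Gamma$ is an isomorphism
by lemma~\ref{lemma:pt}. It follows that
$\widehat K\to\widehat\Gamma\times\widehat\Z^r=\widehat G$ is an isomorphism.
In particular, $b_1(K)=r$, so every real character of $K$ factors through $T$.

If $[\chi]\in\Sigma(K)$, then the images in $T$ of the set $X$ and the monoid
$P$ from the definition show that $[\chi]\in\Sigma(T)$. So it remains to see
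that $\Sigma(T)$ is empty. We have $T=F\rtimes\Z^r$, where $F$ is the free
product of the perfect groups $uHu^{-1}$, for $u\in\Z^r$. Given $\chi\ne0$ and
$c\in\R$, let $F_c$ be generated by the factors with $\chi(u)\ge c$. These are
proper subgroups of $F$, they are stable under conjugation by $(\Z^r)_\chi$, and
each finite subset of $F$ lies in one of them. By lemma~\ref{lemma:sigma},
$[\chi]\notin\Sigma(T)$.
\end{proof}

Neither construction settles the following.

\begin{quest}
Are there finitely presented residually finite groups $G_1$ and $G_2$, with
isomorphic profinite completions, such that $\Sigma(G_1)$ is empty and
$\Sigma(G_2)$ is not?
\end{quest}

The hypothesis \eqref{eq:tame} cannot simply be dropped from
theorem~\ref{thm:main}. Without it, the metabelian group $V\rtimes A$ is not
finitely presented \cite{bs}, and our proof of theorem~\ref{thm:groups} (A)
breaks down.

\end{document}
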